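\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{twisting}[theorem]{Twisting lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gk}{\mathrm{G}_k}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\st}{\mathsf{s}_{t_0}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Cen}{Cen}

\begin{document}

\title[Twisted covers as components]{Twisted covers as components:\\
a short proof of the twisting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When is a $k$-\'etale algebra the fiber of a degree $n$ $k$-cover at a given
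rational point? The twisting lemma of D\`ebes and Legrand answers in terms of
rational points on a family of twisted covers. We give a short proof, for
arbitrary covers over arbitrary fields. The relevant twisted covers are the
geometrically irreducible components of one cover of degree $n!$, and the lemma
amounts to the fact that no other component has a rational point. The Galois
form of the lemma becomes a special case, and no hypothesis on the constant
extension is needed.
\end{abstract}

\maketitle

\section{Presentation}

\subsection{The question}
Let $f:X\to B$ be a cover of degree $n$ over a field $k$. Its fiber above an
unramified point $t_0\in B(k)$ is the spectrum of a $k$-\'etale algebra
$A(t_0)$. Given a $k$-\'etale algebra $A$ of degree $n$, one would like to know
for which $t_0$ we have $A(t_0)\simeq A$.

\subsection{The twisting lemma}
The main result of D\`ebes and Legrand in \cite{DL12} says that these are the
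points which lift to a $k$-rational point on one of finitely many geometrically
irreducible \emph{twisted covers} of $B$. It has a \emph{Galois form}
\cite[lemma 3.2]{DL12}, from which they deduce a \emph{general form}
\cite[lemma 3.4]{DL12}. The purpose of this note is to prove both more simply.

Regular Galois covers had been treated in \cite{De99} and \cite{DG12}, and
covers with geometric monodromy group $S_n$ in \cite{DL13}. Bary-Soroker
\cite[proposition 2.2]{BS12} obtains a counterpart of the first half of the
Galois form from the field crossing argument, in the language of embedding
problems. Emsalem \cite{Em15} develops twisting by torsors in general and
recasts the general form in that setting \cite[proposition 9.7]{Em15}. Like
\cite{DL12}, he works with the fiber of the Galois closure of $f$.

\subsection{The idea of the proof}
We do not specialize the Galois closure. We consider the cover $Y$, of degree
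$n!$ and in general disconnected, whose rational points above $t_0$ are the
isomorphisms $A(t_0)\simeq A$. A change of variable shows that those components
of $Y$ which are geometrically irreducible are exactly the twisted covers
allowed in the general form. A component with a rational point is geometrically
irreducible, and this is the general form (\S\ref{ssec:general}). The Galois
form follows (\S\ref{ssec:galois}). The steps that are saved are listed in
\S\ref{ssec:comparison}.

The ingredients are known. The action defining $Y$ is the one used in
\cite[\S 2.2.2]{DL13} for geometric monodromy group $S_n$, where it is
transitive. Viewing a twist as a scheme of isomorphisms is classical, and is
done for this problem in \cite[\S\S 5 and 7]{Em15}. What we add is the remark
that the same action serves for every monodromy group, because its orbits
account for all the group-theoretic conditions of the lemma.

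\subsection{Applications}
The cover $Y$ can also be used directly. As an illustration,
\S\ref{sec:applications} recovers known results over PAC, finite and ample
fields. That section plays no part in the proof.

\section{Basics}

We keep the setting of \cite{DL12}. The only facts used in the proof are the
standard dictionaries (F1)--(F3) below; see \cite[expos\'e V]{SGA1}.

Let $k$ be a field, $\ks$ a separable closure and $\Gk=\Gal(\ks/k)$.
Homomorphisms and actions are continuous. Composition of maps is written by
juxtaposition, and $\conj(x)$ is the map $y\mapsto xyx^{-1}$.

\subsection{\'Etale algebras}\label{ssec:algebras}
Let $A=\prod_l E_l$ be a product of finite separable extensions of $k$, of total
degree $n$. The action of $\Gk$ on the $n$ $k$-homomorphisms $A\to\ks$ is the
\emph{representation} $\Gk\to S_n$ of $A$.

\medskip\noindent
(F1) \emph{Two $k$-\'etale algebras of degree $n$ are isomorphic if and only if
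their representations are conjugate in $S_n$.}
\medskip

If $N$ is the compositum of the Galois closures of the $E_l/k$, the
representation of $A$ factors as
\[
\Gk\xrightarrow{\ \varphi\ }H=\Gal(N/k)\xrightarrow{\ \mu\ }S_n ,
\]
with $\varphi$ surjective and $\mu$ injective.

\subsection{Covers}
Let $B$ be a regular, projective, geometrically irreducible $k$-variety. Let
$f:X\to B$ be a $k$-cover of degree $n$, that is, a finite, generically
unramified morphism with $X$ normal and irreducible. Write $g:Z\to B$ for its
Galois closure, $G$ for the Galois group of $g$, and $U\subset B$ for the
complement of the branch divisor. Both covers are \'etale over $U$. The
fundamental groups $\Pi$ of $U$ and $\Pib$ of $U\otimes_k\ks$ fit in an exact
sequence \cite[IX, 6.1]{SGA1}
\[
1\longrightarrow\Pib\longrightarrow\Pi\xrightarrow{\ r\ }\Gk\longrightarrow 1 .
\]

\noindent
(F2) \emph{Finite \'etale covers of $U$ are equivalent to finite $\Pi$-sets.
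Components correspond to $\Pi$-orbits, and a component is geometrically
irreducible if and only if $\Pib$ is transitive on the corresponding orbit.}
\medskip

Each component extends to a $k$-cover of $B$ by normalization. The cover $g$ is
given by an epimorphism $\phi:\Pi\to G$, and $f$ by the composite of $\phi$ with
a faithful action $\nu:G\to S_n$. \emph{We regard $G$ as a subgroup of $S_n$
through $\nu$.} The geometric monodromy group is the normal subgroup
$\Gb=\phi(\Pib)$ of $G$.

\subsection{Specializations}\label{ssec:spec}
A point $t_0\in U(k)$ gives a section $\st:\Gk\to\Pi$ of $r$, defined up to
conjugation by $\Pib$. We fix one, so that $\Pi=\Pib\,\st(\Gk)$. An element of a
$\Pi$-set is called \emph{$t_0$-fixed} if $\st(\Gk)$ fixes it.

\medskip\noindent
(F3) \emph{The fiber above $t_0$ of the cover attached to a $\Pi$-set
corresponds to the same set, with $\Gk$ acting through $\st$. In particular its
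$k$-rational points correspond to the $t_0$-fixed elements.}
\medskip

Thus the algebra $A(t_0)$, called the collection of specializations in
\cite{DL12}, has representation $\phi\st$. If $f=g$ is Galois, then $G$ acts
freely on the $n=|G|$ letters. In that case $A(t_0)$ is a product of copies of
the fixed field $k(Z)_{t_0}$ of $\ker(\phi\st)$.

\section{The twisting lemma}

\subsection{Twisted covers}
Let $N/k$ be a finite Galois extension with group $H$, and $\varphi:\Gk\to H$
the restriction map. Each embedding $\chi:H\to S_n$ defines an action of $\Pi$
on the set $S_n$:
\begin{equation}\label{eq:action}
\theta\cdot_\chi x=\phi(\theta)\;x\;(\chi\varphi r)(\theta)^{-1}
\qquad(\theta\in\Pi,\ x\in S_n).
\end{equation}
The $\Pib$-orbit of $x$ is the coset $\Gb x$, and
\begin{equation}\label{eq:fixed}
x\text{ is $t_0$-fixed}\iff\phi\st=\conj(x)\,\chi\varphi .
\end{equation}

Call $\chi$ \emph{admissible} if the subset $\Gb$ of $S_n$ is stable under
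\eqref{eq:action}. By (F2), the $\Pi$-set $(\Gb,\cdot_\chi)$ then defines a
geometrically irreducible $k$-cover $\widetilde Z^{\chi\varphi}\to B$, the
\emph{twisted cover}. As $\Gb$ is normal in $G$, admissibility means that
\begin{equation}\label{eq:adm}
(\chi\varphi r)(\theta)\in\Gb\,\phi(\theta)\qquad(\theta\in\Pi).
\end{equation}
So an admissible $\chi$ has its image in $G$, and the embeddings
$\conj(\omega)\chi$ with $\omega\in\Gb$, which we call \emph{equivalent} to
$\chi$, are admissible too. Let $(\chi_\gamma)_{\gamma\in\Gamma}$ represent the
equivalence classes of admissible embeddings.

\begin{remark}\label{rem:same}
These are the objects of \cite{DL12}. There $H$ is given as a subgroup of $G$.
Write a bar for reduction modulo $\Gb$. The hypothesis (const/comp) of
\cite[\S 3.1.1]{DL12} is that $\overline\phi=\overline\chi\,\overline\varphi\,r$
for an automorphism $\overline\chi$ of $G/\Gb$. The twisted covers are then
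defined, by \eqref{eq:action}, for the embeddings $\chi:H\to G$ such that
$\overline{\chi(h)}=\overline\chi(\overline h)$ for all $h\in H$. Putting
$h=\varphi r(\theta)$ turns this condition into \eqref{eq:adm}. Hence the set
$\mathrm{Isom}_{\overline\chi}(H,H')$ of \cite{DL12} consists of the admissible
embeddings with image $H'$, and $\Gamma$ is the same. The two statements below
are therefore those of \cite{DL12}, with (const/comp) no longer assumed.
\end{remark}

\subsection{The general form}\label{ssec:general}

\subsubsection{Statement}
Let $f:X\to B$ be a $k$-cover and $A$ a $k$-\'etale algebra, both of degree $n$.
Attach $N$, $H$, $\varphi$ and $\mu$ to $A$ as in \S\ref{ssec:algebras}.

\begin{twisting}[general form]\label{lem:general}
For every $t_0\in U(k)$, conditions {\rm(I)} and {\rm(II)} are equivalent.
\begin{itemize}
\item[\rm(I)] $A(t_0)\simeq A$.
\item[\rm(II)] There is an admissible embedding $\chi$ such that
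\begin{itemize}
\item[\rm 1.] $\widetilde Z^{\chi\varphi}$ has a $k$-rational point above $t_0$,
and
\item[\rm 2.] $\chi=\conj(\sigma)\mu$ for some $\sigma\in S_n$.
\end{itemize}
\end{itemize}
When they hold, one can take $\chi=\chi_\gamma$ in {\rm(II)} for exactly one
$\gamma\in\Gamma$.
\end{twisting}

\subsubsection{Proof}
Let $\Sigma$ be the $\Pi$-set $(S_n,\cdot_\mu)$. By \eqref{eq:fixed} and (F1),
\begin{center}
(I) says that \emph{$\Sigma$ has a $t_0$-fixed element.}
\end{center}
For $\sigma\in S_n$, put $\mu_\sigma=\conj(\sigma)\mu$. Formula
\eqref{eq:action} gives
\begin{equation}\label{eq:translate}
\theta\cdot_\mu(x\sigma)=(\theta\cdot_{\mu_\sigma}x)\,\sigma .
\end{equation}
So $\mu_\sigma$ is admissible exactly when the coset $\Gb\sigma$ is $\Pi$-stable
in $\Sigma$, and $x\mapsto x\sigma$ then identifies the $\Pi$-set of
$\widetilde Z^{\mu_\sigma\varphi}$ with this coset. By (F3),
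\begin{center}
(II) says that \emph{some $\Pi$-stable coset $\Gb\sigma$ has a $t_0$-fixed
element.}
\end{center}
The two conditions are the same, because the coset of a $t_0$-fixed element
$\sigma$ is its $\Pi$-orbit:
\begin{equation}\label{eq:orbit}
\Pi\cdot_\mu\sigma=\Pib\,\st(\Gk)\cdot_\mu\sigma=\Pib\cdot_\mu\sigma=\Gb\sigma .
\end{equation}

As $\sigma$ runs over a coset, $\mu_\sigma$ runs over a full equivalence class,
so we may take $\chi$ to be some $\chi_\gamma$. If $\chi$ and $\chi'$ both
satisfy (II-1), then \eqref{eq:fixed} gives
$\conj(x)\chi\varphi=\conj(x')\chi'\varphi$ with $x,x'\in\Gb$. Since $\varphi$
is onto, $\chi$ and $\chi'$ are equivalent, so $\gamma$ is unique. \qed

\begin{remark}\label{rem:Y}
(a) Let $Y\to U$ be the \'etale cover attached to $\Sigma$. By
\eqref{eq:fixed}, the number of its $k$-rational points above $t_0$ is
$|\Cen_{S_n}(\mu(H))|$ if $A(t_0)\simeq A$, and $0$ otherwise. By
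\eqref{eq:translate}, those components of $Y$ which are geometrically
irreducible are the twisted covers satisfying (II-2), restricted to $U$ and
possibly repeated. By \eqref{eq:orbit}, they contain all of $Y(k)$.

(b) For example, let $k=\Qq$ and let $f:\Pp^1\to\Pp^1$ be $y\mapsto y^3$. Then
$G=S_3$ and $\Gb$ has index $2$. Both cosets are stable if the sign of
$\mu\varphi$ is the quadratic character of $\Qq(\sqrt{-3})$. Otherwise $\Pi$
exchanges them, and $Y(\Qq)$ is empty. In this way $Y$ itself detects the
constraint coming from the constant extension.
\end{remark}

\subsection{The Galois form}\label{ssec:galois}

\subsubsection{Statement}
Now let $f=g:Z\to B$ be a Galois $k$-cover, regular or not, with group $G$. Let
$N/k$ be a Galois extension whose group $H$ embeds in $G$.

\begin{twisting}[Galois form]\label{lem:galois}
Let $t_0\in U(k)$.

\smallskip\noindent
{\rm(a)} For every admissible $\chi$, conditions {\rm(i)} and {\rm(ii)} are
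equivalent.
\begin{itemize}
\item[\rm(i)] $\widetilde Z^{\chi\varphi}$ has a $k$-rational point above $t_0$.
\item[\rm(ii)] $\phi\st=\conj(\omega)\chi\varphi$ for some $\omega\in\Gb$.
\end{itemize}
The number of points in {\rm(i)} is then $|\Cen_{\Gb}(\chi(H))|$.

\smallskip\noindent
{\rm(b)} Conditions {\rm(iii)}, {\rm(iv)} and {\rm(v)} are equivalent.
\begin{itemize}
\item[\rm(iii)] $k(Z)_{t_0}=N$.
\item[\rm(iv)] Some admissible $\chi$ with image $\phi\st(\Gk)$ satisfies
{\rm(i)--(ii)}.
\item[\rm(v)] Some $\chi_\gamma$, $\gamma\in\Gamma$, satisfies {\rm(i)--(ii)}.
\end{itemize}
The index $\gamma$ in {\rm(v)} is then unique.
\end{twisting}

\subsubsection{Proof}
Part (a) is \eqref{eq:fixed} for $x\in\Gb$; the solutions $x$, if any, form a
coset of $\Cen_{\Gb}(\chi(H))$.

For (b), apply lemma \ref{lem:general} to the product $A$ of $n/|H|$ copies of
$N$. By \S\ref{ssec:spec}, condition (I) is (iii). Condition (II-2) always
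holds: $\mu$ and any admissible $\chi$ are free actions of $H$ on $n$ letters,
so each is a sum of $n/|H|$ regular actions. Hence (iii) holds if and only if
some admissible $\chi$ satisfies (i)--(ii), if and only if (v) holds, and
$\gamma$ is unique. Replacing such a $\chi$ by $\conj(\omega)\chi$, with
$\omega$ as in (ii), gives $\chi\varphi=\phi\st$. So the requirement on the
image in (iv) can always be met. \qed

\subsection{Comparison with previous proofs}\label{ssec:comparison}
The proof of the general form in \cite[\S\S 3.1.3 and 3.2.4]{DL12} goes through
the following steps.
\begin{enumerate}
\item[1.] Identify the specialization of the Galois closure with $N$.
\item[2.] Build an abstract isomorphism $\chi$ by comparing two kernels.
\item[3.] Show that it induces $\overline\chi$, by uniqueness in (const/comp).
\item[4.] Combine two conjugacy relations to obtain (II-2).
\item[5.] For the converse, recover the fields $E_l$ one orbit at a time.
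\end{enumerate}
Here they are replaced by the identities \eqref{eq:translate} and
\eqref{eq:orbit}, which give both implications together. A single $t_0$-fixed
permutation $\sigma$ supplies everything. It is the isomorphism between $A$ and
$A(t_0)$, conjugation by it is the embedding $\chi$, its orbit is the twisted
cover, and it is the rational point on that cover. We use neither the
construction with function fields and places of \cite{BS12} nor the contracted
products and descent of \cite{Em15}.

We have kept from \cite{DL12} the definition \eqref{eq:action}, the fixed point
equation \eqref{eq:fixed}, and the way the latter yields the uniqueness of
$\gamma$, the count in (a) and condition (iv). That the general form contains
(iii)$\Leftrightarrow$(v) is noted in \cite[\S 3.2.3]{DL12}. It becomes a proof
here because the general form no longer depends on the Galois form.

\section{Applications}\label{sec:applications}

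The cover $f$ is again arbitrary, and $Y$ is as in remark \ref{rem:Y}. The
results of this section are not new; compare \cite[\S 4]{DL12},
\cite[theorem 2.4]{BS12} and \cite[chapter 6]{FJ}.

\subsection{PAC fields}
Over a PAC field, the rational points of a geometrically irreducible variety are
Zariski-dense.

\begin{corollary}
Let $k$ be PAC. Then $A\simeq A(t_0)$ for some $t_0\in U(k)$ if and only if some
conjugate of $\mu$ in $S_n$ is admissible. These points $t_0$ are then
Zariski-dense in $B$.
\end{corollary}

\begin{proof}
The condition on $\mu$ says that $Y$ has a geometrically irreducible component.
If it has none, $Y(k)$ is empty. If it has one, the rational points of that
component have dense image in $U$.
\end{proof}

\subsection{Finite fields}
Take $k=\Ff_q$ and $B=\Pp^1$. Let $b$ be the number of geometric branch points
of $f$, and $\mathrm g$ the genus of a geometric component of $Z$. With
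$F\in\Gk$ the Frobenius automorphism, let $\Phi$ be the coset $\phi(r^{-1}(F))$
of $\Gb$. The next statement is a form of the Tchebotarev theorem.

\begin{corollary}
Let $C\subset S_n$ be the class of permutations with cycle lengths
$m_1,\dots,m_s$, and put $\delta=|C\cap\Phi|/|\Gb|$. The number $\mathcal N$ of
points $t_0\in U(\Ff_q)$ with $A(t_0)\simeq\prod_l\Ff_{q^{m_l}}$ satisfies
\[
|\mathcal N-\delta(q+1)|\le\delta\,\bigl(2\mathrm g\sqrt q+b\,|\Gb|\bigr).
\]
\end{corollary}

\begin{proof}
Take $A=\prod_l\Ff_{q^{m_l}}$. Put $c=\mu\varphi(F)\in C$ and
$a=|\Cen_{S_n}(c)|$, so that $|Y(\Ff_q)|=a\mathcal N$. Since $F$ generates $\Gk$
topologically, \eqref{eq:adm} shows that $\mu_\sigma$ is admissible if and only
if $\sigma c\sigma^{-1}\in\Phi$. There are $a|C\cap\Phi|$ such $\sigma$, so $Y$
has $a\delta$ geometrically irreducible components. Each is a smooth projective
curve of genus $\mathrm g$ with at most $b|\Gb|$ points removed. By Weil's
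theorem, the number of rational points of the projective curve differs from
$q+1$ by at most $2\mathrm g\sqrt q$. Sum over these components and divide by
$a$.
\end{proof}

\subsection{Ample fields}
Over an ample field, the set of rational points of a smooth curve is empty or
infinite.

\begin{corollary}
If $k$ is ample, $B$ is a curve and $t_0\in U(k)$, then $A(t)\simeq A(t_0)$ for
infinitely many $t\in U(k)$.
\end{corollary}

\begin{proof}
Take $A=A(t_0)$. The curve $Y$ has a rational point, which is a smooth point
because $Y$ is regular. So $Y(k)$ is infinite, and so is its image in $U(k)$.
\end{proof}

\end{document}
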